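\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\title[On the last successive minimum of big line bundles]{On the last successive minimum of big line bundles over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

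\begin{document}
\begin{abstract}
Let $L$ be a big line bundle on a smooth projective surface over a number field. By restricting the positive part of $L$ to its null curve, we determine the growth of the last successive minimum of the lattice of sections of $mL$. Its logarithm is $O(m)$, or has exact order $m\log m$, or has exact order $m^2$. All three cases occur on rational surfaces over $\Q$. In particular, the asymptotic minimal slope of a nef and big line bundle can be $-\infty$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The arithmetic complexity of a linear system can be measured by the size of the coefficients needed to write down a basis. Siegel's lemma and the arithmetic Hilbert-Samuel formula control the smallest section and the average size of a basis. The largest member of a basis is harder to control, because it is sensitive to subspaces of bounded codimension.

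Let $X$ be a smooth geometrically connected projective variety over a number field $K$, and let $L$ be a line bundle on $X$. Fix a model $(\cX,\mathcal L)$ over $\cO_K$ and a hermitian metric on $L$. The logarithm of the \emph{last successive minimum} is
\[
\lambda(mL)=\inf\bigl\{r\in\R \bigm| \{s\in H^0(\cX,m\mathcal L): \|s\|_{\sup}\le e^r\}\text{ spans }H^0(X,mL)\text{ over }\Q\bigr\}.
\]
Another model or metric changes $\lambda(mL)$ by $O(m)$. So the following \emph{slope boundedness problem} depends only on $(X,L)$.

\begin{question}\label{question}
If $L$ is big, is there a constant $c$ such that $\lambda(mL)\le cm$ for all $m\geq 1$?
\end{question}

\begin{remark}
By Hadamard's inequality and transference \cite{Ban93}, the minimal slope of the lattice $H^0(\cX,m\mathcal L)$ is $-\lambda(mL)+O(\log m)$. Thus the question is whether the asymptotic minimal slope of $L$ is finite. Equivalently, it asks whether the filtration by minima is linearly bounded from below.
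\end{remark}

Let us recall the earlier work.

The answer is yes when the section ring is finitely generated, as one sees by multiplying generators. In that case there are much finer results, due to Zhang \cite{Zha92,Zha95} for ample line bundles and to Moriwaki \cite{Mor11} for Noetherian linear series. The relation between asymptotic slopes and heights of points is studied by Balla\"y in \cite{Bal21}.

For big line bundles, the theory of Boucksom-Chen \cite{BC11} uses only a linear bound on the other side of the filtration. A lower bound becomes important for the $\chi$-volume, see Chen-Moriwaki \cite{CM20} and Luo \cite{Luo20,Luo23}. Bounds of this kind are the subject of Ikoma \cite{Iko13} and, over function fields, of Luo \cite{Luo22}. We use no result from these papers.

On the geometric side, Zariski \cite{Zar62} found the first nef and big line bundle whose section ring is not finitely generated. Cutkosky-Srinivas \cite{CS93} showed that on a surface the function $h^0(mL)$ is governed by the Picard group of a thickening of the curves orthogonal to the positive part. We shall see that the same group governs $\lambda(mL)$.

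We first answer Question \ref{question} negatively. The obstruction works in every dimension, see Section \ref{sec abelian}:

\begin{theorem}\label{thm abelian}
Let $P$ be a nef and big line bundle on $X$, and let $B$ be any line bundle. Suppose there is a morphism $\nu:C\to X_{\bar K}$ from a smooth projective connected curve such that $\nu^*P$ has degree zero and is not torsion. Then there is $c>0$ such that $\lambda(qP+B)\ge cq^2$ for all large $q$.
\end{theorem}

On surfaces there is exactly one more obstruction. To state it, we make a definition.

\begin{definition}\label{def type}
Let $P$ be a nef and big $\Q$-line bundle on a surface $X$. Its \emph{null curve} $Z$ is the reduced union of the curves $C\subset X_{\bar K}$ with $P\cdot C=0$. We say that $P$ is

(a) of \emph{abelian type} if its pullback to the normalisation of $Z$ is not torsion;

(b) of \emph{unipotent type} if the pullback of some positive multiple of $P$ to the normalisation of $Z$ has a nowhere vanishing section which takes equal values at points with the same image in $Z$;

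(c) of \emph{toric type} otherwise.
\end{definition}

\begin{remark}
By the Hodge index theorem, $Z$ has finitely many components and is negative definite. The group ${\rm Pic}^0(Z)$ is an extension of an abelian variety by the product of a torus and a unipotent group, and the type records where the class of $P$ lies up to torsion. A semiample $P$ is of unipotent type.
\end{remark}

The second obstruction comes from a single place of $K$, see Section \ref{sec toric}:

\begin{theorem}\label{thm toric}
Let $P$ be a nef and big line bundle of toric type on a surface $X$, and let $B$ be any line bundle. Then there is $c>0$ such that $\lambda(qP+B)\ge cq\log q$ for all large $q$.
\end{theorem}

Next we prove the matching upper bounds, see Section \ref{sec upper}:

\begin{theorem}\label{thm upper}
Let $P$ be a nef and big line bundle on a surface $X$, and let $B$ be any line bundle. Put $f(q)=q^2$, $q\log q$ or $q$ according as $P$ is of abelian, toric or unipotent type. Then there is $c>0$ such that $\lambda(qP+B)\le cf(q)$ for all large $q$.
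\end{theorem}

Together with the Zariski decomposition, these give our main result, see Section \ref{sec main}:

\begin{theorem}\label{thm main}
Let $L$ be a big line bundle on a smooth projective surface over a number field, and let $P$ be its positive part. Then, as $m\to\infty$:

(1) $\lambda(mL)\asymp m^2$ if $P$ is of abelian type;

(2) $\lambda(mL)\asymp m\log m$ if $P$ is of toric type;

(3) $\lambda(mL)\le O(m)$ if $P$ is of unipotent type.

In particular, the asymptotic minimal slope of $L$ is finite if and only if $P$ is of unipotent type.
\end{theorem}

Here $g\asymp h$ means that $g/h$ eventually lies between two positive constants. The three cases already appear in an elementary interpolation problem.

\begin{corollary}\label{cor examples}
Let $\Sigma\subset\mathbb P^2(\Q)$ consist of twelve points. Consider the space of ternary forms of degree $4m$ with multiplicity at least $m$ at each point of $\Sigma$. Let $h(m)$ be the least integer such that this space is spanned by integral forms with coefficients of absolute value at most $h(m)$.

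(1) If $\Sigma=\{Q,2Q,\dots,12Q\}$, where $Q=(0,0)$ on the elliptic curve $y^2+y=x^3-x$, then $\log h(m)\asymp m^2$.

(2) If $\Sigma=\{(1:j:0),(0:1:j),(j:0:1)\mid 1\le j\le4\}$, then $\log h(m)\asymp m\log m$.

(3) If $\Sigma=\{(j:j^3:1)\mid 1\le j\le 12\}$, then $\log h(m)=O(m)$, although the ring of these forms is not finitely generated.
\end{corollary}

\begin{remark}
The first configuration is an instance of Zariski's example. Taking products with projective spaces and applying Theorem \ref{thm abelian}, we get a negative answer to Question \ref{question} on rational varieties over $\Q$ of every dimension at least two. We do not determine the exact order of growth in dimension at least three.
\end{remark}

\begin{remark}
We explain the strategy. Every spanning set contains a section of bounded multiplicity along the null curve. In the abelian case, the leading term of this section has boundedly many zeros, and their sum has N\'eron-Tate height of order $q^2$.

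In the toric case, the null curve contains a cycle with monodromy $a\in K^*$ of infinite order, and we choose a place $v$ with $|a|_v\ne1$. By the maximum principle, the bound for a section on a tube around the cycle improves by a factor $e^{-cq}$ each time the radius is raised to a fixed power. This can be done about $\log q$ times before the radius reaches $e^{-q}$.

For the upper bounds, only boundedly many new generators are needed in each degree. We construct them on a fixed thickening of the null curve and extend them to $X$. The extension costs at most $e^{O(q\log q)}$, both at the finite and at the infinite places, and only $e^{O(q)}$ in the unipotent case.
\end{remark}

\section{Preliminaries}

\subsection{Notations and conventions}

A \emph{model} of $X$ is an integral, flat, projective $\cO_K$-scheme with generic fiber $X$. A closed subscheme is \emph{vertical} if it misses the generic fiber, and a \emph{vertical blow-up} is the blow-up of such a subscheme. A line bundle on a model is \emph{nef} if it has non-negative degree on all vertical curves. We write line bundles additively.

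In each argument we fix finitely many line bundles on $X$, with extensions to a model and with smooth metrics on $X(\C)=\bigsqcup_{\sigma:K\to\C}X_\sigma(\C)$ that are invariant under complex conjugation. A line bundle \emph{of size $O(q)$} is an integral combination $N$ of them with coefficients $O(q)$. It carries the induced extension $\cN$ and the induced metric. A section of $N$ is \emph{integral} if it extends to $\cN$, and $\|s\|$ denotes its supremum norm. We identify $H^0(X,N)\otimes_\Q\R$ with the conjugation invariant holomorphic sections on $X(\C)$. We put
\[
\varepsilon(N)=\log\min\{k\ge1\mid k\cdot H^1(\cX,\cN)=0\}\in[0,\infty].
\]

The letter $n$ denotes a sufficiently divisible positive integer. It may change from line to line. Like all implied constants, it depends on the fixed data, but not on $q$ or on the section under consideration.

We use Fujita's vanishing theorem in the following form, both over $K$ and over $\cO_K$.

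\begin{theorem}[{\cite[Theorem 1.5]{Kee03}}]\label{fujita}
Let $\mathcal Y$ be projective over a Noetherian ring, $\cH$ an ample line bundle and $\mathcal G$ a coherent sheaf. There is $k_0$ such that $H^i(\mathcal Y,\mathcal G\otimes\cH^{\otimes k}\otimes\cN)=0$ for all $i>0$, all $k\ge k_0$ and all nef line bundles $\cN$.
\end{theorem}

\subsection{Some elementary estimates}

In the first three lemmas, $N$ has size $O(q)$.

\begin{lemma}\label{lem invariance}
(1) If $H^0(X,N)\ne0$, then $\lambda(N)$ changes by $O(q)$ under a change of models and metrics, a finite extension of $K$, or pullback by a birational morphism of smooth projective varieties.

(2) The number $\varepsilon(N)$ changes by $O(q)$ under a change of models.
\end{lemma}

\begin{proof}
Any two models are dominated by a third. If $\pi:\cX'\to\cX$ is a morphism of models, then the cohomology sheaves of the cone of $\cO_\cX\to R\pi_*\cO_{\cX'}$ are killed by a fixed integer. By the projection formula, the same holds for the kernel and cokernel of $H^i(\cX,\cN)\to H^i(\cX',\pi^*\cN)$. For two choices of extensions on one model, multiplication by $n^q$ maps each extension of $N$ into the other. Two choices of metrics differ by a factor $e^{O(q)}$. This proves (2) and the first claim of (1).

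For a finite extension $K'/K$, multiply a spanning set by a $\Z$-basis of $\cO_{K'}$ in one direction, and take traces in the other. For a birational morphism, extend it to a morphism of normal models. Then the two normed lattices coincide.
\end{proof}

\begin{lemma}\label{lem division}
Let $t$ be a fixed nonzero section of a fixed line bundle, let $0\le r\le O(q)$, and let $s$ be a section of $N$. Then $\|s\|\le e^{O(q)}\|t^rs\|$. If $t^rs$ is integral, then so is $n^qs$.
\end{lemma}

\begin{proof}
By compactness, every point of $X(\C)$ is the center of a holomorphic disc which lies in one of finitely many trivialising charts, and whose boundary lies in a fixed compact subset of $\{t\ne0\}$. The maximum principle gives the first claim.

For the second we may assume the model is normal. Then $s$ can have poles only along the vertical components of the divisor of $t$, and these poles have order $O(q)$.
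\end{proof}

\begin{lemma}\label{lem taylor}
Fix $y\in X(K)$, local coordinates at $y$, and frames of the fixed line bundles at $y$. If $s$ is an integral section of $N$, then its Taylor coefficients of order $O(q)$ lie in $n^{-q}\cO_K$, and their archimedean absolute values are at most $e^{O(q)}\|s\|$.
\end{lemma}

\begin{proof}
At each place $v$, the coordinates identify a neighbourhood of $y$ with an open polydisc of radius $r_v$, on which the frames and their duals have norm at most $c_v$. For almost all $v$ we can take $r_v=c_v=1$. Now apply Cauchy's inequality at each place.
\end{proof}

\begin{lemma}\label{lem multiplicity}
Let $P$ be nef and big, and let $B$ be a line bundle. There are $j_0$ and $q_0$ with the following property. For every subvariety $Y\subset X$ and every large $q$, there is an integral section $s$ of $(q+q_0)P$ with
\[
{\rm mult}_Y(s)\le j_0,\qquad \log\|s\|\le\lambda(qP+B)+O(1).
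\]
\end{lemma}

\begin{proof}
By Theorem \ref{fujita} and Castelnuovo-Mumford regularity, there is an ample $H$ such that $H+kP$ is globally generated for all $k\ge0$. Since $P$ is big, $q_1P+B-H$ has a nonzero section for some $q_1$. So for $q\ge q_1$ some section of $qP+B$ has bounded multiplicity along $Y$, cf.\ \cite[Theorem 2.3.9]{Laz04}. Every spanning set then contains such a section. Multiply it by a fixed nonzero integral section of $q_0P-B$.
\end{proof}

The following rounding argument goes back to Zhang \cite{Zha92}.

\begin{lemma}\label{lem rounding}
Let $V$ be a finite dimensional $\Q$-vector space with a lattice, a norm on $V_\R$, and a filtration $0=G_0\subset\dots\subset G_k=V$. Suppose that each $G_l/G_{l-1}$ is spanned by classes which have both a lift to a lattice vector in $G_l$, and a lift to $(G_l)_\R$ of norm at most $R$. Then $V$ is spanned by lattice vectors of norm at most $R\dim V$.
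\end{lemma}

\begin{proof}
Choose bases of the graded pieces among these classes, ordered by $l$. Let $b_1,b_2,\dots$ be their lattice lifts and $c_1,c_2,\dots$ their real lifts. The change of basis from the $b_i$ to the $c_i$ is unipotent and triangular. Subtracting from $b_i$ suitable integral multiples of $b_{i-1},\dots,b_1$ in turn, we get a lattice vector $c_i+\sum_{l<i}\theta_lc_l$ with $|\theta_l|\le1$. These vectors form a basis of $V$.
\end{proof}

\subsection{A reduction for surfaces}

Let $P$ be nef and big on a surface, with null curve $Z$. If $Z$ is empty, then $P$ is ample, and $\lambda(qP+B)\le O(q)$ by finite generation. So suppose $Z$ is not empty.

Blowing up a point of $Z$ replaces $Z$ by its preimage. This does not change the type, because $P$ is canonically constant along the connected exceptional curve. We may also replace $P$ by a multiple, if we treat the residue classes of $q$ separately and change $B$ accordingly.

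By negative definiteness there is an effective divisor $F$ with support $Z$ which is negative on every component of $Z$. By Kodaira's lemma and Nakai's criterion, $kP-F$ is ample for large $k$. In view of Lemma \ref{lem invariance}, it therefore suffices to prove Theorems \ref{thm toric} and \ref{thm upper} under the following assumption.

\begin{assumption}\label{assumption}
(1) The null curve $Z=\sum C_i$ has simple normal crossings, and two components meet in at most one point. The components are defined over $K$, the nodes are $K$-rational, and each component has a $K$-point which is not a node.

(2) $P=A+F$, where $A$ is very ample and $F=\sum a_iC_i$ with all $a_i>0$.

(3) If $P$ is not of abelian type, then each $P|_{C_i}$ has a nowhere vanishing section $e_i$. If $P$ is of unipotent type, then $P|_Z$ is trivial.
\end{assumption}

We write $t_i$ for the canonical section of $\cO_X(C_i)$, and $t_G$ for that of an effective divisor $G$.

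\section{Proof of Theorem \ref{thm abelian}}\label{sec abelian}

\begin{proof}[Proof of Theorem \ref{thm abelian}]
After extending $K$, we may assume that $C$ and $\nu$ are defined over $K$ and that $C$ has a $K$-point $o$. By Lemma \ref{lem multiplicity}, it suffices to prove that $\log\|s\|\ge cq^2$ for large $q$ and for every integral section $s$ of $qP$ whose multiplicity $j$ along $\nu(C)$ is at most $j_0$.

\medskip
\noindent\textbf{Step 1.} We pass to a section of a line bundle of fixed degree on $C$.

The jet of order $j$ of $s$ is a nonzero section of $\nu^*({\rm Sym}^j\Omega_X\otimes P^{\otimes q})$. Fix a line bundle $M$ on $C$ and, for all $j\le j_0$, embeddings of $\nu^*{\rm Sym}^j\Omega_X$ into direct sums of copies of $M$. A suitable component of the jet is then a nonzero section $u$ of $q\nu^*P+M$.

Let $\cC$ be a regular model of $C$ which maps to $\cX$. Cover $\cX$ by finitely many affine charts trivialising $\cP$. Over each chart, $u$ is obtained from the local expression of $s$ by one of finitely many fixed differential operators. Such an operator factors through a coherent sheaf of principal parts, so it has bounded denominators. After multiplying by a fixed integer, we may therefore assume that $u$ is integral on $\cC$. Cauchy's inequality gives $\|u\|\le e^{O(q)}\|s\|$.

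\medskip
\noindent\textbf{Step 2.} We compare $\|u\|$ with the heights of the zeros of $u$.

Put $d=\deg M$, and let $y_1,\dots,y_d\in C(\bar K)$ be the zeros of $u$. Fix an ample line bundle $\bar\cH$ on $\cC$ with a metric of positive curvature, and let $h_\cH$ be the associated height. On the arithmetic surface $\cC$ we have
\[
(q\nu^*\bar\cP+\bar{\mathcal M})\cdot\bar\cH
=\widehat{\deg}\bigl(\bar\cH|_{{\rm div}(u)}\bigr)-\int_{C(\C)}\log\|u(y)\|\,c_1(\bar\cH).
\]
The left side is $O(q)$, and the vertical part of ${\rm div}(u)$ has non-negative degree. Hence
\begin{equation}\label{eq zeros}
\sum_{l=1}^d h_\cH(y_l)\le \deg(\cH_K)\log\|s\|+O(q).
\end{equation}

Let $\hat h$ be the N\'eron-Tate height on the Jacobian of $C$ for a symmetric ample line bundle. Since $\cH_K$ is ample, $\hat h(y-o)\le c_1h_\cH(y)+O(1)$ for some $c_1>0$. Put $\xi=[\nu^*P]$. Then $\sum_l[y_l-o]=q\xi+[M-do]$, and so
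\[
q^2\hat h(\xi)-O(q)\le\hat h\Bigl(\sum_l[y_l-o]\Bigr)\le d\sum_l\hat h(y_l-o).
\]
As $\xi$ is not torsion, $\hat h(\xi)>0$. Comparing with \eqref{eq zeros} proves the theorem.
\end{proof}

\section{Models and metrics near the null curve}

In Sections 4--6, $X$ is a surface and Assumption \ref{assumption} holds.

\subsection{Models}

\begin{lemma}\label{lem cartier}
Let $t$ be a nonzero section of a line bundle on a model $\cX$, and let $\mathcal G$ be the schematic closure of its divisor on $X$. There is a vertical blow-up, with exceptional Cartier divisor $E$, such that the strict transform of $\mathcal G$ maps isomorphically to $\mathcal G$ and equals the Cartier divisor ${\rm div}(t)-E$. Moreover, $\cO(E)$ is trivial on it.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $\mathcal G$. Choose $n$ with $nI\subset(t)$, and blow up $(t,n)$. The divisor ${\rm div}(t)-E$ lies in the charts $\cO[t']$ with $t'=t/n$. There it has equation $t'$, and $E$ has equation $n$.

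These charts have no torsion, so $I\subset(t')$. Thus $\{t'=0\}$ is a closed subscheme of $\mathcal G$ containing its generic fiber, and hence equals $\mathcal G$.
\end{proof}

\begin{lemma}\label{lem model}
Let $C$ be a component of $Z$. After vertical blow-ups of a given model, the closure $\cC$ of $C$ is a regular Cartier divisor, and there are finitely many vertical Cartier divisors $E_k$ with the following property.

Fix an ample line bundle $\cH$ on $\cC$. For each line bundle $\cN$ on $\cX$, with generic fiber $N$, there is a $\Q$-combination $V$ of the $E_k$, depending linearly on $\cN$, such that
\[
(\cN+V)\cdot\Gamma=\frac{N\cdot C}{\deg\cH_K}\,\cH\cdot\Gamma
\]
for every vertical curve $\Gamma\subset\cC$.
\end{lemma}

\begin{proof}
Resolve $\cC$ by normalisations and point blow-ups \cite[Section 8.3]{Liu02}. Since $C$ is smooth, these are all vertical blow-ups, and we blow up the same subschemes in $\cX$.

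Next blow up in $\cX$, one after another, the components of the reducible fibers of $\cC$. They are Cartier on $\cC$. So $\cC$ does not change, and they become the restrictions of vertical Cartier divisors $E_k$. Finally apply Lemma \ref{lem cartier} to make $\cC$ Cartier.

The kernel of the intersection form on the components of a fiber of $\cC$ is spanned by that fiber \cite[Section 9.1]{Liu02}. This gives $V$.
\end{proof}

\subsection{Metrics}

Let $v$ be a place of $K$, and let $\C_v$ be the completion of an algebraic closure of $K_v$. We write $X^{\rm an}$ for the complex or Berkovich analytification over $\C_v$. A continuous metric on a line bundle is \emph{seminegative} on an open set $U\subset X^{\rm an}$ if, after pullback to any smooth curve, the logarithm of the norm of every local regular section is subharmonic on the preimage of $U$.

For subharmonic functions on Berkovich curves we refer to \cite{Thu05}. We need only the Poincar\'e-Lelong formula and the fact that a subharmonic function which attains its maximum on a connected open set is constant.

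In the next lemma we glue by taking maxima. Koike \cite{Koi15} used a construction of this kind for Zariski's example.

\begin{lemma}\label{lem flat}
Let $v$ be archimedean, and let $Y$ be either $Z$ or one of its components. Let $M$ be a line bundle such that $M|_Y$ has locally constant transition functions of modulus one. Then $M$ has a continuous metric for which $\log\|s\|$ is plurisubharmonic near $Y$ for every local holomorphic section $s$.
\end{lemma}

\begin{proof}
Put $G=F$ if $Y=Z$, and $G=Y$ otherwise. Then $-G$ is ample on $Y$, so it has a smooth metric with positive curvature near $Y$, see \cite{Gra62}. Thus $\ell=\log\|t_G\|$ is strictly plurisubharmonic near $Y$.

Cover $Y$ by finitely many open sets $U_\alpha$ such that flat unitary frames on $Y$ extend to holomorphic frames $e_\alpha$ near the closure of $U_\alpha$. Then
\[
\log|e_\alpha/e_\beta|=O(\|t_Y\|)\quad\text{on }U_\alpha\cap U_\beta.
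\]
Choose $\gamma>0$ so small that $\|t_Y\|=o(e^{\gamma\ell})$ as we approach $Y$. Choose smooth functions $\chi_\alpha\ge0$ with compact support in $U_\alpha$ such that, near $Y$, each $\ell+\chi_\alpha$ is plurisubharmonic and $\max_\alpha\chi_\alpha\ge c>0$. Define
\[
\log\|s(x)\|=\max_{U_\alpha\ni x}\Bigl(\log|s/e_\alpha|+e^{\gamma(\ell+\chi_\alpha)}\Bigr)(x).
\]

Close enough to $Y$, a term with $\chi_\alpha=0$ is at most any term with $\chi_\beta\ge c$. So the term $\alpha$ may be omitted near $\partial U_\alpha$, and $\log\|s\|$ is locally a maximum of finitely many plurisubharmonic functions. The metric is continuous near $Y$. We shrink the neighbourhood and extend the metric continuously to $X^{\rm an}$.
\end{proof}

\begin{lemma}\label{lem seminegative}
Let $v$ be any place, $C$ a component of $Z$, and $M$ a line bundle on $X$ with $M\cdot C=0$. Then $M$ has a continuous metric which is seminegative near $C^{\rm an}$.
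\end{lemma}

\begin{proof}
If $v$ is archimedean, apply Lemma \ref{lem flat}.

If $v$ is finite, Lemma \ref{lem model} gives a $\Q$-line bundle $\mathcal M$ extending $M$ which has degree zero on every vertical curve of $\cC$. Take its model metric. The set $U$ of points which reduce into $\cC$ is an open neighbourhood of $C^{\rm an}$.

Let $\Gamma$ be a smooth projective curve over $\C_v$ mapping to $X$, and take a semistable model of $\Gamma$ mapping to $\cX$. The curvature of the metric on $\Gamma^{\rm an}$ is $\sum_E\deg(\mathcal M|_E)\delta_E$. Here $E$ runs over the components of the special fiber, and $\delta_E$ is the Dirac mass at the corresponding point \cite{CL06}. If this point lies over $U$, then $E$ maps into $\cC$, so its coefficient is zero. The Poincar\'e-Lelong formula now gives the result.
\end{proof}

At an archimedean place, we write a possibly singular metric on $P$ as $e^{-\varphi}$ times the fixed smooth metric. We call the weight $\varphi$ \emph{semipositive} if the curvature current of this metric is positive. Normalise the metrics on $\cO_X(C_i)$ so that $\|t_i\|\le e^{-2}$, and put $\ell=\log\|t_F\|$.

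\begin{lemma}\label{lem weight}
At each archimedean place, $P$ has a semipositive weight $\varphi$ with
\[
-b\log(-\ell)-b\le\varphi\le b
\]
for some constant $b$. If $P$ is of unipotent type, then $\varphi$ can be chosen bounded.
\end{lemma}

\begin{proof}
It suffices to construct such a weight $\varphi_0$ near $Z$, continuous off $Z$. Indeed, $P=A+F$ has a global semipositive weight $\varphi_1$ with $\varphi_1-\ell$ smooth. For a large constant $k$, the function $\max(\varphi_0-k,\varphi_1)$ equals $\varphi_1$ near the boundary of a smaller neighbourhood of $Z$, so it extends to $X^{\rm an}$.

In the unipotent case, apply Lemma \ref{lem flat} to $Y=Z$ and $M=-P$.

In general, Lemma \ref{lem flat} gives for each $i$ a continuous weight $\phi_i$ which is semipositive near the closure of a neighbourhood $U_i$ of $C_i$. We may assume that $\partial U_i$ contains no node of $Z$. Changing the metrics on the $\cO_X(C_i)$, we may also assume that $\ell$ is strictly plurisubharmonic near $Z$. For small $\delta>0$, the functions
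\[
\ell_i=\ell-\delta\log\|t_i\|,\qquad\psi_i=-\log(-\ell_i)
\]
are then plurisubharmonic near $Z$.

A point $z\in Z\cap\partial U_i$ lies on a single component $C_j$, and $j\ne i$. As we approach $z$,
\[
\psi_i-\psi_j=\log(\ell_j/\ell_i)\longrightarrow\log(1-\delta/a_j)<0.
\]
So, if $b'$ is large, $\phi_i+b'\psi_i\le\phi_j+b'\psi_j$ near every such point. It follows that
\[
\varphi_0(x)=\max_{U_i\ni x}\bigl(\phi_i+b'\psi_i\bigr)(x)
\]
is semipositive near $Z$. It has the required growth.
\end{proof}

\section{Proof of Theorem \ref{thm toric}}\label{sec toric}

\begin{proof}[Proof of Theorem \ref{thm toric}]
There are three steps. Step 1 chooses a place and metrics adapted to a cycle in $Z$. Step 2 shows that sections decay on shrinking tubes around the cycle. Step 3 applies the product formula.

\medskip
\noindent\textbf{Step 1.} We choose the place and the metrics.

The ratios of the sections $e_i$ at the nodes define a homomorphism from the first homology of the dual graph of $Z$ to $K^*$. If its image were finite, a multiple of $P|_Z$ would be trivial. So there is a cycle $C_1,\dots,C_k$, with indices modulo $k$ and nodes $x_i=C_i\cap C_{i+1}$, for which
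\[
a=\prod_i e_i(x_i)/e_{i+1}(x_i)
\]
is not a root of unity. By Kronecker's theorem, $|a|_v\ne1$ for some place $v$. We work at this place.

By Lemma \ref{lem seminegative}, choose a continuous metric $\|\cdot\|_i$ on $P$ which is seminegative near $C_i^{\rm an}$. The function $\log\|e_i\|_i$ is subharmonic on the compact curve $C_i^{\rm an}$, hence constant. Therefore
\[
\prod_i\bigl(\|\cdot\|_i/\|\cdot\|_{i+1}\bigr)(x_i)=|a|_v^{-1}.
\]
Reverse the cycle if necessary, and rescale the metrics by constants, so that every factor equals $e^{-2\alpha}$ with $\alpha>0$.

Choose continuous metrics on $\cO_X(C_i)$ with $\|t_i\|\le1$, and put $T_i(\rho)=\{\|t_i\|<\rho\}$. By continuity, for small $\rho$,
\begin{equation}\label{eq drop}
\|\cdot\|_i\le e^{-\alpha}\|\cdot\|_{i+1}\qquad\text{wherever }\|t_i\|\le\rho\text{ and }\|t_{i+1}\|\le\rho.
\end{equation}
For a nonzero section $s$ of $qP$, define
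\[
\Psi(\rho)=\max_{1\le i\le k}\ \sup_{T_i(\rho)}\frac1q\log\|s\|_i .
\]

\medskip
\noindent\textbf{Step 2.} We find $\Lambda>1$, $\theta>0$ and $\rho_1>0$, independent of $q$ and $s$, such that
\begin{equation}\label{eq decay}
\Psi(\rho^\Lambda)\le\Psi(\rho)-\theta\qquad\text{for }0<\rho\le\rho_1 .
\end{equation}

Fix $i$, and put $t=t_i$, $t'=t_{i+1}$ and $u=q^{-1}\log\|s\|_i$. Choose $H$ such that $H$ and $H+C_i$ are very ample, and let $d=H\cdot C_i$. Then $(H-dC_{i+1})\cdot C_i=0$. By Lemma \ref{lem seminegative}, we can metrise $H$ so that the induced metric on $H-dC_{i+1}$ is seminegative near $C_i^{\rm an}$.

Fix finite generating sets of nonzero sections $\sigma$ of $H$ and $\tau$ of $H+C_i$, all of norm at most $1$. There is $0<c<1$ such that at every point some $\sigma$ and some $\tau$ have norm at least $c$. Take $\Lambda\ge2d+3$, and let $\rho\le c^2$ be small. We claim that
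\begin{equation}\label{eq point}
u(x)\le\Psi(\rho)-\frac{\alpha}{4d+2}
\end{equation}
for every $\C_v$-point $x\in T_i(\rho^\Lambda)$. Such points are dense, and there are finitely many $i$, so this implies \eqref{eq decay}.

If $\|t'(x)\|\le\rho^2$, the claim follows from \eqref{eq drop}. So assume that $\|t'(x)\|>\rho^2$, and also that $s(x)\ne0$. Choose $\sigma$ and $\tau$ of norm at least $c$ at $x$, and put $\kappa=(t\sigma/\tau)(x)$. Then $|\kappa|_v\le\rho^\Lambda/c$. Since $\rho$ is small, the section $t\sigma-\kappa\tau$ is not zero. Let $\Gamma$ be the normalisation of a component of its divisor through $x$, and view $x$ as a point of $\Gamma$.

Consider the open set
\[
\Omega=\{y\in\Gamma^{\rm an}\mid\|t(y)\|<\rho,\ \|t'(y)\|>\rho^2\},
\]
which contains $x$, and the functions
\[
g=\log\|\sigma\|-d\log\|t'\|,\qquad w=u+\eta g,\qquad\text{where }\ \eta=\frac{\alpha}{(2d+1)|\log\rho|}.
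\]
Both $u$ and $g$ are subharmonic on $\Omega$. They are continuous on its closure, with values in $[-\infty,\infty)$.

We have $\Omega\ne\Gamma^{\rm an}$. Otherwise $w$ would be constant, whereas it is finite at $x$ and equals $-\infty$ at a zero of $\sigma$ on $\Gamma$. So by the maximum principle, $w(x)\le w(y)$ for some $y\in\partial\Omega$. There are two cases.

(i) Suppose $\|t(y)\|=\rho$. The equation of $\Gamma$ gives $\|\sigma(y)\|\le\rho^{\Lambda-1}/c\le\rho^{2d+1}$. Since $\|t'(y)\|\ge\rho^2$, we get $g(y)\le\log\rho$. Also $u(y)\le\Psi(\rho)$, because $y$ is in the closure of $T_i(\rho)$.

(ii) Suppose $\|t'(y)\|=\rho^2$. Then $g(y)\le2d|\log\rho|$, and $u(y)\le\Psi(\rho)-\alpha$ by \eqref{eq drop}.

In both cases $w(y)\le\Psi(\rho)-\alpha/(2d+1)$. On the other hand, $g(x)\ge\log c\ge\frac12\log\rho$, so $\eta g(x)\ge-\alpha/(4d+2)$. This proves \eqref{eq point}.

\medskip
\noindent\textbf{Step 3.} We conclude by the product formula.

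Iterating \eqref{eq decay} about $\log q/\log\Lambda$ times, we obtain a constant $\theta'>0$ such that, for large $q$,
\begin{equation}\label{eq iterate}
q\Psi(e^{-q})\le\log\|s\|_v-\theta'q\log q+O(q).
\end{equation}
Here $\|s\|_v$ is the supremum norm at $v$ for the fixed metric or model.

By Lemma \ref{lem multiplicity}, it suffices to bound $\|s\|$ from below when $s$ is an integral section of $qP$ with a nonzero Taylor coefficient $b\in K$ of order at most $j_0$ at $x_1$. The tube $T_1(e^{-q})$ contains a polydisc about $x_1$ whose radius is a fixed multiple of $e^{-q}$. Cauchy's inequality on this polydisc and \eqref{eq iterate} give
\[
\log|b|_v\le\log\|s\|_v-\theta'q\log q+O(q).
\]
If $v$ is finite, then $\|s\|_v\le1$. At all the other places we use Lemma \ref{lem taylor}. The product formula for $b$ now yields
\[
[K:\Q]\log\|s\|\ge\theta'q\log q-O(q).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm upper}}\label{sec upper}

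\subsection{Denominators}

\begin{lemma}\label{lem torsion}
Fix a sufficiently large and divisible integer $j$. Then $\varepsilon(qP+B-jF)=O(q\log q)$ as $q\to\infty$. If $P$ is of unipotent type, then $\varepsilon(qP+B-jF)=O(q)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that a large multiple of one component $C$ of $Z$ can be subtracted at the cost $O(q)$. Precisely, there is a constant $c_1$ such that, for $N$ of size $O(q)$ and $l\ge 1$,
\begin{equation}\label{eq step}
N\cdot C\ge c_1l\quad\Longrightarrow\quad\varepsilon(N)\le\varepsilon(N-lC)+O(q).
\end{equation}

By Lemma \ref{lem invariance}, we may use the model of Lemma \ref{lem model}. Round the coefficients of $V$ to integers, and add the result to $\cN$. We get an extension $\cN'$ of $N$, still of size $O(q)$, with
\[
\cN'\cdot\Gamma\ge\Bigl(\frac{N\cdot C}{\deg\cH_K}-O(1)\Bigr)\cH\cdot\Gamma
\]
for all vertical curves $\Gamma\subset\cC$.

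Let $k_0$ be given by Theorem \ref{fujita} for $(\cC,\cH,\cO_\cC)$. If $c_1$ is large, then $(\cN'-l'\cC)|_\cC-k_0\cH$ is nef for $0\le l'<l$. So $H^1(\cC,\cN'-l'\cC)=0$ for these $l'$, and the map
\[
H^1(\cX,\cN'-l\cC)\to H^1(\cX,\cN')
\]
is surjective. Since $l=O(q)$, Lemma \ref{lem invariance} gives \eqref{eq step}.

\medskip
\noindent\textbf{Step 2.} We prove the first claim.

Put $N_k=qP+B-kF$ for $j\le k\le q$. As $-F\cdot C_i=A\cdot C_i\ge1$, we have $N_k\cdot C_i\ge k-O(1)$. Fix a small $\delta>0$, take $j\ge1/\delta$ large, and let $1\le l\le\delta k$.

We pass from $N_k$ to $N_{k+l}$ by subtracting the divisors $la_iC_i$ one at a time. Each intermediate line bundle has degree at least $k-O(l)\ge c_1la_i$ on $C_i$. So \eqref{eq step} gives
\[
\varepsilon(N_k)\le\varepsilon(N_{k+l})+O(q).
\]
We can go from $k=j$ to $k=q$ in $O(\log q)$ such steps. Finally, $N_q=qA+B$ has $\varepsilon(N_q)=O(q)$, by Serre vanishing on a model where a multiple of $A$ extends to an ample line bundle.

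\medskip
\noindent\textbf{Step 3.} Suppose $P$ is of unipotent type. We construct a nef extension of $P$.

Start with a model on which $A$ extends to an ample line bundle $\mathcal A$. After vertical blow-ups, $P$ and $B$ extend too, and the pullback of $\mathcal A$ is nef. Let $\mathcal Z$ be the closure of $Z$.

An integral multiple of a trivialisation of $P|_Z$ extends to a section over $\mathcal Z$, whose zero scheme is a vertical Cartier divisor on $\mathcal Z$. Blow up this subscheme in $\cX$ and subtract the exceptional divisor. We obtain an extension $\cP_0$ of $P$ which is trivial on $\mathcal Z$.

Now apply Lemma \ref{lem cartier} to a multiple of $t_F$ which is an integral section of $\cP_0-\mathcal A$. On the new model, put
\[
\cP=\cP_0-E=\mathcal A+\mathcal F,
\]
where $\mathcal F$ is the closure of $F$. The first expression shows that $\cP$ has degree zero on the vertical curves in $\mathcal F$. The second shows that it has non-negative degree on the other vertical curves. Thus $\cP$ is nef.

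We have used only vertical blow-ups, so some multiple $kA$ extends to an ample line bundle $\mathcal A'$ on this model. By Theorem \ref{fujita},
\[
H^1\bigl(\cX,(q-j)\cP+(j/k)\mathcal A'+\mathcal B\bigr)=0
\]
whenever $j$ is a large multiple of $k$ and $q\ge j$. This line bundle extends $qP+B-jF$, so we conclude by Lemma \ref{lem invariance}.
\end{proof}

\subsection{Sections on a thickening of the null curve}

\begin{lemma}\label{lem local}
Fix $j\geq 1$ and put $D=jF$. There is a line bundle $H$, with integral sections $\tau_1,\dots,\tau_r$ having no common zero on $X$, such that the following holds for large $q$.

The space $H^0(D,qP+B)$ is spanned over $K$ by elements $s$ for which there are integral sections $S_\alpha\in H^0(X,q(P+H)+B)$ with $S_\alpha|_D=\tau_\alpha^qs$ and $\log\|S_\alpha\|\le O(q^2)$. If $P$ is not of abelian type, we can achieve $\log\|S_\alpha\|\le O(q)$.
\end{lemma}

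\begin{proof}
\textbf{Step 1.} We prove the quadratic bound.

Choose $H$ such that $H$ and $P+H$ are very ample, and choose any such $\tau_\alpha$. The space $H^0(D,q(P+H)+B)$ has dimension $O(q)$. By Serre vanishing and finite generation, it has a basis consisting of restrictions of integral sections of norm $e^{O(q)}$. We look for the $S_\alpha$ as linear combinations of these sections. A tuple $(S_\alpha)$ comes from an element $s$ if and only if all the sections
\[
S_\alpha\tau_\beta^q-S_\beta\tau_\alpha^q
\]
vanish on $D$.

Take a $K$-point of $C_i$ with local coordinates $z_1,z_2$, where $C_i=\{z_2=0\}$. If a section of a line bundle of size $O(q)$ has order $b<ja_i$ along $C_i$, then its leading coefficient is a nonzero section of a line bundle of degree $O(q)$ on $C_i$. So vanishing to order $ja_i$ along $C_i$ is equivalent to the vanishing of the coefficients of $z_1^az_2^b$ for $b<ja_i$ and $a\le O(q)$.

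We thus have a linear system in $O(q)$ unknowns. By Lemma \ref{lem taylor}, after multiplication by $n^q$ its coefficients are algebraic integers with archimedean absolute values at most $e^{O(q)}$. By Cramer's rule, its solutions are spanned by integral vectors of size $e^{O(q^2)}$.

\medskip
\noindent\textbf{Step 2.} Suppose $P$ is not of abelian type. We interpolate the line bundles $qP|_D$ by an algebraic family.

Choose $H$ very ample and the $\tau_\alpha$ so that each affine open set $U_\alpha=\{\tau_\alpha\ne0\}$ contains at most one node of $Z$. Then $P|_{Z\cap U_\alpha}$ has a frame which is a constant multiple of $e_i$ on each component. Lift it to a section $p_\alpha$ of $P$ on $U_\alpha$. On $D\cap U_\alpha\cap U_\beta$ we have
\[
p_\alpha=c_{\alpha\beta}(1+\nu_{\alpha\beta})p_\beta,
\]
where $c_{\alpha\beta}$ is locally constant with values in $K^*$, and $\nu_{\alpha\beta}$ is nilpotent.

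Let $R$ be the $K$-algebra of functions $\Z\to K$ generated by $q\mapsto q$ and by $q\mapsto c^{\pm q}$, where $c$ runs over the finitely many values of the $c_{\alpha\beta}$. Evaluation at $q$ is a $K$-point of ${\rm Spec}\,R$. The cocycle
\[
c_{\alpha\beta}^q\sum_{k\ge0}\binom qk\nu_{\alpha\beta}^k,
\]
twisted by $B$, defines a line bundle on $D\times{\rm Spec}\,R$ whose fiber at $q$ is $(qP+B)|_D$.

By cohomology and base change and Noetherian induction, ${\rm Spec}\,R$ is a finite union of locally closed subschemes ${\rm Spec}\,(R/\mathfrak p)_g$ over each of which $H^0$ of this line bundle commutes with base change. Over each of them, take finitely many generators of $H^0$ and clear the powers of $g$. We find that $H^0(D,qP+B)$ is spanned by sections which have the form $f_\alpha(q)p_\alpha^q$ on $D\cap U_\alpha$, where the $f_\alpha$ belong to a fixed finite subset of $H^0(U_\alpha,B)\otimes_KR$.

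Replace $H$ by a multiple and the $\tau_\alpha$ by powers, so that $\tau_\alpha p_\alpha$ extends to $X$ and vanishes outside $U_\alpha$. Then $f_\alpha(q)(\tau_\alpha p_\alpha)^q$ is regular on $X$ for large $q$. The value at $q$ of a fixed element of $R$ lies in $n^{-q}\cO_K$ and has size $e^{O(q)}$. So, after multiplying $s$ by $n^q$, we can take $S_\alpha=n^qf_\alpha(q)(\tau_\alpha p_\alpha)^q$.
\end{proof}

\subsection{Extension and conclusion}

\begin{proof}[Proof of Theorem \ref{thm upper}]
Put $V_q=H^0(X,qP+B)$ and $W=t_F\cdot H^0(X,A)\subset H^0(X,P)$. Fix $j$ as in Lemma \ref{lem torsion}. By Theorem \ref{fujita}, we may take $j$ so large that $jA+B-K_X$ is ample and $lP+(j-1)A+B$ is $0$-regular with respect to $A$ for all $l\ge0$. Put $D=jF$.

Step 1 shows that the new generators in degree $q$ are detected on $D$. Steps 2 and 3 lift sections from $D$, first integrally and then with small norm. Step 4 combines the two lifts.

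\medskip
\noindent\textbf{Step 1.} For $q\ge j$, the kernel of $V_q\to H^0(D,qP+B)$ is contained in $W\cdot V_{q-1}$.

Indeed, by Mumford's theorem \cite[Theorem 1.8.5]{Laz04}, this kernel is
\[
t_F^j\cdot H^0\bigl((q-j)P+jA+B\bigr)=W\cdot t_F^{j-1}H^0\bigl((q-j)P+(j-1)A+B\bigr).
\]

For the next two steps, let $q$ be large, and let $s$ and $S_\alpha$ be as in Lemma \ref{lem local}. For every type we have $\log\|S_\alpha\|\le O(f(q))$.

\medskip
\noindent\textbf{Step 2.} There is a positive integer $k\le e^{O(f(q))}$ such that $ks$ lifts to an integral section in $V_q$.

Let $\mathcal D$ be the schematic closure of $D$ in the model. The ideal generated by the $\tau_\alpha$ contains a positive integer. So locally on the model we can write $n^q=\sum g_\alpha\tau_\alpha^q$, and then $n^qs=\sum g_\alpha S_\alpha|_D$. As $\mathcal D$ is flat over $\cO_K$, these local expressions glue, and $n^qs$ extends to $\mathcal D$.

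The obstruction to lifting this section lies in $H^1(\cX,I_{\mathcal D}\otimes(q\cP+\mathcal B))$. By Lemmas \ref{lem cartier} and \ref{lem invariance}, we may assume that $I_{\mathcal D}$ is invertible. By Lemma \ref{lem torsion}, this group is killed by a positive integer at most $e^{O(f(q))}$.

\medskip
\noindent\textbf{Step 3.} The section $s$ has a lift in $V_q\otimes_\Q\R$ of norm at most $e^{O(f(q))}$.

Fix a partition of unity $\chi_\alpha$ on $X(\C)$ with supports in $\{\tau_\alpha\ne0\}$. Put $s_\alpha=S_\alpha/\tau_\alpha^q$ and $\tilde s=\sum\chi_\alpha s_\alpha$. Write
\[
S_\alpha\tau_\beta^q-S_\beta\tau_\alpha^q=t_DR_{\alpha\beta}.
\]
Then $\bar\partial\tilde s=t_D\vartheta$, where
\[
\vartheta=\sum_{\alpha,\beta}\frac{R_{\alpha\beta}}{(\tau_\alpha\tau_\beta)^q}\,\chi_\beta\,\bar\partial\chi_\alpha .
\]
By Lemma \ref{lem division}, both $\tilde s$ and $\vartheta$ have supremum norm at most $e^{O(f(q))}$. The form $\vartheta$ is $\bar\partial$-closed and takes values in
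\[
qP+B-D=K_X+(q-j)P+(jA+B-K_X).
\]

Give the last summand a fixed metric of positive curvature, and give $P$ the weight $\varphi$ of Lemma \ref{lem weight}. The total curvature of the last two summands then dominates a fixed K\"ahler form. So the H\"ormander-Demailly estimate \cite{Dem82} gives a solution of $\bar\partial w=\vartheta$ with
\[
\int|w|^2e^{-2(q-j)\varphi}\le O(1)\int|\vartheta|^2e^{-2(q-j)\varphi}.
\]

We claim that $\int e^{-2(q-j)\varphi}\le e^{O(f(q))}$. In the unipotent case this holds because $\varphi$ is bounded. In the other cases, choose $\delta>0$ with $\int e^{-\delta\ell}<\infty$. The inequality $(-\ell)^k\le k!\,\delta^{-k}e^{-\delta\ell}$, applied with $k=O(q)$, bounds the integral by $e^{O(q\log q)}$.

Since $\varphi$ is bounded above, the holomorphic section $\tilde s-t_Dw$ has $L^2$ norm at most $e^{O(f(q))}$. By the mean value inequality, the same bound holds for its supremum norm. Locally it differs from $s_\alpha$ by $t_D$ times a smooth section, which must be holomorphic. So it restricts to $s$ on $D$. We average it with its complex conjugate to get a lift in $V_q\otimes_\Q\R$.

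\medskip
\noindent\textbf{Step 4.} We finish the proof.

Multiply the sections $ks$ by a $\Z$-basis of $\cO_K$. By Steps 1--3, there is $q_1$ with the following property. For $l>q_1$, the $\Q$-vector space $V_l/WV_{l-1}$ is spanned by classes which have both an integral lift and a real lift of norm at most $e^{O(f(l))}$.

Filter $V_q$ by the subspaces
\[
0\subset W^{q-q_1}V_{q_1}\subset\dots\subset WV_{q-1}\subset V_q .
\]
Fix finite spanning sets of $W$ and of $V_{q_1}$ consisting of integral sections. Multiply the spanning set of $V_{q_1}$, and the above lifts, by monomials in the spanning set of $W$. This shows that the filtration satisfies the hypothesis of Lemma \ref{lem rounding} with $R=e^{O(f(q))}$. As $\dim_\Q V_q=O(q^2)$, we get $\lambda(qP+B)\le O(f(q))$.
\end{proof}

\section{Proof of Theorem \ref{thm main} and Corollary \ref{cor examples}}\label{sec main}

\begin{proof}[Proof of Theorem \ref{thm main}]
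Let $L=P+N$ be the Zariski decomposition \cite{Zar62}, and choose $k$ such that $kN$ is integral. Write $m=qk+r$ with $0\le r<k$. Every section of $mL$ vanishes along $mN$. So multiplication by $t_{kN}^q$ is an isomorphism
\[
H^0\bigl(X,q(kP)+rL\bigr)\longrightarrow H^0(X,mL).
\]
By Lemma \ref{lem division}, $\lambda(mL)=\lambda(q(kP)+rL)+O(m)$. Now apply Theorems \ref{thm abelian}, \ref{thm toric} and \ref{thm upper} to $kP$ and to each of the finitely many line bundles $B=rL$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor examples}]
Let $X$ be the blow-up of $\Sigma$, with exceptional curves $E_i$, and let $H$ be the pullback of a line. Put $L=4H-\sum E_i$. The supremum norm and the largest coefficient of a form of degree $4m$ differ by a factor $e^{O(m)}$. So by Lemma \ref{lem division},
\[
\log h(m)=\lambda(mL)+O(m).
\]

In each case $\Sigma$ lies in the smooth locus of a cubic: the elliptic curve, the triangle $xyz=0$, or the cuspidal curve $yz^2=x^3$. Let $Z$ be its strict transform. Then $L=H+Z$ has degree zero on each component of $Z$ and positive degree on every other curve, and $L^2=4$. Thus $L$ is nef and big with null curve $Z$.

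(1) The point $Q$ has infinite order, and $L|_Z$ corresponds to $-78Q$. So $L$ is of abelian type.

(2) On the lines $z=0$, $x=0$ and $y=0$, the line bundle $L$ is trivialised by
\[
\prod_{j=1}^4(y-jx),\qquad\prod_{j=1}^4(z-jy),\qquad\prod_{j=1}^4(x-jz).
\]
At each node, the ratio of one trivialisation to the next is $1/24$. The monodromy $24^{-3}$ is not a root of unity, so $L$ is of toric type.

(3) The normalisation $\mathbb P^1\to Z$ is bijective, so $L$ is of unipotent type. The class of $L|_Z$ in ${\rm Pic}^0(Z)=\mathbb G_a$ is $-78\ne0$. Hence $L$ is not semiample, and its section ring is not finitely generated by \cite{Zar62}.
\end{proof}

\begin{thebibliography}{Luo23}

\bibitem[Bal21]{Bal21} F. Balla\"y, \emph{Successive minima and asymptotic slopes in Arakelov geometry}, Compos. Math. \textbf{157} (2021), 1302--1339.

\bibitem[Ban93]{Ban93} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

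\bibitem[BC11]{BC11} S. Boucksom and H. Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. \textbf{147} (2011), 1205--1229.

\bibitem[CL06]{CL06} A. Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. \textbf{595} (2006), 215--235.

\bibitem[CM20]{CM20} H. Chen and A. Moriwaki, \emph{Arakelov geometry over adelic curves}, Lecture Notes in Math. 2258, Springer, 2020.

\bibitem[CS93]{CS93} S. D. Cutkosky and V. Srinivas, \emph{On a problem of Zariski on dimensions of linear systems}, Ann. of Math. \textbf{137} (1993), 531--559.

\bibitem[Dem82]{Dem82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

\bibitem[Gra62]{Gra62} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

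\bibitem[Iko13]{Iko13} H. Ikoma, \emph{Boundedness of the successive minima on arithmetic varieties}, J. Algebraic Geom. \textbf{22} (2013), 249--302.

\bibitem[Kee03]{Kee03} D. S. Keeler, \emph{Ample filters of invertible sheaves}, J. Algebra \textbf{259} (2003), 243--283.

\bibitem[Koi15]{Koi15} T. Koike, \emph{On minimal singular metrics of certain class of line bundles whose section ring is not finitely generated}, Ann. Inst. Fourier \textbf{65} (2015), 1953--1967.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Liu02]{Liu02} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[Luo20]{Luo20} W. Luo, \emph{The continuity of $\chi$-volume functions over adelic curves}, arXiv:2003.09837.

\bibitem[Luo22]{Luo22} W. Luo, \emph{Slope boundedness and equidistribution theorem}, arXiv:2211.08734.

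\bibitem[Luo23]{Luo23} W. Luo, \emph{Continuous extension and birational invariance of $\chi$-volume over an adelic curve}, arXiv:2303.01604.

\bibitem[Mor11]{Mor11} A. Moriwaki, \emph{Free basis consisting of strictly small sections}, Int. Math. Res. Not. (2011), no. 6, 1245--1267.

\bibitem[Thu05]{Thu05} A. Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}, Th\`ese, Universit\'e de Rennes 1, 2005.

\bibitem[Zar62]{Zar62} O. Zariski, \emph{The theorem of Riemann-Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. \textbf{76} (1962), 560--615.

\bibitem[Zha92]{Zha92} S. Zhang, \emph{Positive line bundles on arithmetic surfaces}, Ann. of Math. \textbf{136} (1992), 569--587.

\bibitem[Zha95]{Zha95} S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. \textbf{8} (1995), 187--221.

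\end{thebibliography}
\end{document}
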